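\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathfrak A}
\newcommand{\F}{\mathfrak F}
\newcommand{\W}{\mathfrak W}
\newcommand{\h}{\mathfrak h}
\newcommand{\vac}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bn}{\mathbf n}

\title{Free vertex algebras and commuting variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper gives a short proof of Roitman's basis theorem for free vertex
algebras. Such an algebra is determined by a set of generators $\B$ and a
symmetric function $N:\B\times\B\to\Z$ that bounds their orders of locality.
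The notion goes back to Borcherds \cite{bor}. After treating a special case
in \cite{roi1}, Roitman \cite{roi2} found a monomial basis for arbitrary
$\B$ and $N$, and showed that free vertex algebras embed into lattice vertex
algebras. We prove both statements in this generality.

In \cite{roi2} the monomials are shown to span by a rewriting system on a
completed free associative algebra, and to be independent by a separate
argument with conformal derivations. Related bases were later obtained by
Milas and Penn \cite{mp} inside lattice vertex algebras, and by Kawasetsu
\cite{kaw} for generalized vertex algebras, where spanning is proved by
nested inductions. For $N\equiv1$, Dotsenko \cite{dot} combined a reduction
to admissible monomials with a comparison of characters.

Here one change of basis in a polynomial ring does the work of both halves.
Let $S$ be the polynomial ring in variables $x_{a,n}$, where $a\in\B$ and
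$n\ge0$. Locality gives a linear map $\theta$ from $S$ to any vertex algebra
generated by $\B$ with locality bound $N$. Up to sign, Roitman's monomials
are the images under $\theta$ of a basis of $S$ that is unitriangular with
respect to the ordinary monomials. In a lattice vertex algebra $\theta$ is a
substitution of algebraically independent elements, so it is injective. No
rewriting, Dong's lemma, completed algebra, derivations or dimension count
is needed. The existence of free vertex algebras is a by-product, and the
same map gives Roitman's presentation of lattice vertex algebras.

The ingredients have been used before. The symmetric series that defines
$\theta$ is the one in the functional realization of Feigin and Stoyanovsky
\cite{fs}. That method describes the dual space by symmetric polynomials; it
was applied to rank one lattices by B.~Feigin and E.~Feigin \cite{ff}, and
to free vertex algebras by Dotsenko and Mozgovoy \cite{dm}, whose work is
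the closest to ours. Triangularity of raising operators is a classical
device for symmetric functions \cite[Chapters I and III]{mac}. Cai and Jing
\cite{cj1,cj2} expanded products of rank one vertex operators in generalized
homogeneous symmetric functions and obtained bases in this way. The view of
a lattice vertex algebra as a twisted commutative algebra is due to
Borcherds \cite{bor2}. What we add is to apply the triangularity in $S$,
before any realization is chosen, so that it serves all algebras with
locality bound $N$ at once.

\subsubsection*{Organization of the paper}
In \S\ref{sec:loc} and \S\ref{sec:lattice} we recall the textbook facts that
we use: the basic identities of a vertex algebra and the construction of
lattice vertex algebras by vertex operators. The basis theorem is stated in
\S\ref{sec:free}, and the embedding and presentation theorems in
\S\ref{sec:embed}. The first two are proved in \S\ref{sec:span} and
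\S\ref{sec:ind}. The third, on which they do not depend, is proved in
\S\ref{sec:present}.

\subsubsection*{Notations}
The ground field $\Bbbk$ has characteristic $0$. A vertex algebra means a
vertex superalgebra, with vacuum $\vac$, translation operator $D$ and parity
$p$. The field of an element $a$ is $a(z)=\sum_n a(n)z^{-n-1}$. For every
$n\in\Z$, a binomial such as $(z-w)^n$ or $(1-w/z)^n$ is expanded in
nonnegative powers of its \emph{second} term.

\section{Vertex algebras and locality}\label{sec:loc}

In a vertex algebra $\A$ one has
\[
a(z)b\in\A((z)),\qquad a(z)\vac\in a+z\A[[z]],\qquad
D\vac=0,\qquad [D,a(z)]=\partial_z a(z).
\]
The Borcherds identity \cite[\S4.8]{kac} says that for homogeneous $a,b$ and
all $l,m,n\in\Z$, the coefficient of $z^{-l-1}w^{-m-1}$ in
\[
(z-w)^n\,a(z)b(w)-(-1)^{n+p(a)p(b)}(w-z)^n\,b(w)a(z)
\]
equals $\sum_{s\ge0}\binom ls\big(a(n+s)b\big)(l+m-s)$.

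We need two familiar consequences. First, the case $l=0$ expresses the modes
of $a(n)b$ through those of $a$ and $b$. Hence a vertex algebra with a set
$\B$ of homogeneous generators is spanned by the monomials
\begin{equation}\label{monom}
a_1(m_1)\cdots a_k(m_k)\vac,\qquad k\ge0,\quad a_i\in\B,\quad m_i\in\Z.
\end{equation}
Second, let $N$ be an integer of either sign. If $a(n)b=0$ for all $n\ge N$,
then
\begin{equation}\label{local}
(z-w)^N\,a(z)b(w)=(-1)^{N+p(a)p(b)}(w-z)^N\,b(w)a(z).
\end{equation}

A product $a_1(z_1)\cdots a_k(z_k)\vac$ belongs to
$\A((z_1))\cdots((z_k))$, which is a vector space over the field
$\Bbbk((z_1))\cdots((z_k))$. So it may be multiplied by any integer powers
of the differences $z_i-z_j$, $i<j$, and their expansions in this field are
the ones fixed above. Each coefficient of such a product is a finite sum,
given by the usual rule for multiplying series.

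\section{The vertex algebra of a lattice}\label{sec:lattice}

Let $\Lambda$ be a free abelian group with a symmetric integer bilinear form
$(\cdot|\cdot)$, and let $\h=\Lambda\otimes_\Z\Bbbk$. The form may be
degenerate and the rank may be infinite. Choose a bimultiplicative map
$\e:\Lambda\times\Lambda\to\{\pm1\}$ with
\begin{equation}\label{eps}
\e(a,b)=(-1)^{(a|b)+(a|a)(b|b)}\,\e(b,a).
\end{equation}
To get one, order a basis of $\Lambda$, put $\e(a,b)=1$ for basis vectors
$a\le b$, and define the remaining values by \eqref{eps} and
bimultiplicativity.

Consider the \emph{commutative} algebra
\[
V_\Lambda=\operatorname{Sym}\big(\h\otimes t^{-1}\Bbbk[t^{-1}]\big)
\otimes\Bbbk[\Lambda].
\]
Write $h(-r)=h\otimes t^{-r}$, and let $v_\lambda$ be the standard basis of
the group algebra, so that $v_\lambda v_\mu=v_{\lambda+\mu}$. Let $V_\lambda$
be the space of polynomials in the $h(-r)$ multiplied by $v_\lambda$. For
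$a\in\Lambda$ put
\[
X_a(z)=v_a\exp\Big(\sum_{r>0}a(-r)\frac{z^r}r\Big)\in V_\Lambda[[z]],
\]
and define an algebra homomorphism
$\sigma_a(z):V_\Lambda\to V_\Lambda[z^{\pm1}]$ by
\[
v_\lambda\mapsto z^{(a|\lambda)}v_\lambda,\qquad
h(-r)\mapsto h(-r)-(a|h)z^{-r}.
\]
The standard construction \cite[\S5.4]{kac} makes $V_\Lambda$ a vertex
algebra in which $\vac=v_0$, the space $V_\lambda$ has parity
$(\lambda|\lambda)\bmod2$, and
\begin{equation}\label{vo}
v_a(z)u=\e(a,\lambda)\,X_a(z)\cdot\sigma_a(z)u\qquad(u\in V_\lambda).
\end{equation}
This is the usual vertex operator: by Taylor's formula,
$\sigma_a(z)=z^{a(0)}\exp\big(-\sum_{r>0}a(r)z^{-r}/r\big)$, where the $a(r)$
are the Heisenberg operators. The construction is defined over $\mathbb Q$,
and in infinite rank one takes the union over the sublattices of finite rank.

Taking $u=v_b$ in \eqref{vo} gives
\begin{equation}\label{vavb}
v_a(n)v_b=0\quad\text{for } n\ge-(a|b),\qquad
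v_a\big(-(a|b)-1\big)v_b=\e(a,b)\,v_{a+b}.
\end{equation}
Since $\exp\big(-\sum_{r>0}(w/z)^r/r\big)=1-w/z$, we have
$\sigma_a(z)X_b(w)=(z-w)^{(a|b)}X_b(w)$. Repeated use of \eqref{vo}
therefore gives the well-known formula
\begin{equation}\label{product}
v_{a_1}(z_1)\cdots v_{a_k}(z_k)\vac=
\prod_{i<j}\e(a_i,a_j)(z_i-z_j)^{(a_i|a_j)}\cdot
X_{a_1}(z_1)\cdots X_{a_k}(z_k).
\end{equation}

\section{Free vertex algebras and their bases}\label{sec:free}

Let $\B$ be a linearly ordered set and $N:\B\times\B\to\Z$ a symmetric
function. By an \emph{$N$-algebra} we mean a vertex algebra generated by a
family of elements indexed by $\B$, and denoted by the same letters, such
that
\[
p(a)\equiv N(a,a)\bmod 2,\qquad a(n)b=0\quad\text{for } n\ge N(a,b).
\]
A morphism of $N$-algebras is a homomorphism that sends each generator to
the generator with the same index. The \emph{free vertex algebra}
$\F_N(\B)$ is an $N$-algebra that has a morphism to every $N$-algebra. It is
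unique up to isomorphism.

\begin{Thm}[Roitman {\cite[\S5]{roi2}}]\label{thm:basis}
The algebra $\F_N(\B)$ exists. It has a basis $\T$ consisting of $\vac$ and
all the monomials \eqref{monom} with $k\ge1$, $m_k<0$ and, for $1\le i<k$,
\[
m_i-m_{i+1}\le\sum_{j>i}N(a_i,a_j)-\sum_{j>i+1}N(a_{i+1},a_j),
\]
where the inequality is required to be strict if $a_i>a_{i+1}$.
\end{Thm}

As in \cite{roi2}, it helps to shift the indices. Denote the monomial
\eqref{monom} by $M_{\ba,\bn}$, where $\ba=(a_1,\dots,a_k)$ and
$\bn=(n_1,\dots,n_k)\in\Z^k$ is given by
\begin{equation}\label{shift}
n_i=\sum_{j>i}N(a_i,a_j)-1-m_i.
\end{equation}
The conditions of Theorem \ref{thm:basis} then become
\begin{equation}\label{sorted}
n_1\ge\dots\ge n_k\ge0,\qquad a_i\le a_{i+1}\ \text{ whenever }\ n_i=n_{i+1}.
\end{equation}
We call such a pair $(\ba,\bn)$ \emph{sorted}. Now put
\[
S=\Bbbk[\,x_{a,n}\mid a\in\B,\ n\ge0\,],\qquad
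x_a(z)=\sum_{n\ge0}x_{a,n}z^n,\qquad
x_{\ba,\bn}=x_{a_1,n_1}\cdots x_{a_k,n_k},
\]
with $x_{a,n}=0$ for $n<0$. Condition \eqref{sorted} is just a rule for
ordering the factors of a commutative monomial. Thus every monomial of $S$
equals $x_{\ba,\bn}$ for exactly one sorted pair.

\section{Free subalgebras and relations in lattice vertex
algebras}\label{sec:embed}

By \eqref{vavb}, for any subset $\B\subset\Lambda$ the elements $v_a$,
$a\in\B$, generate an $N$-algebra with $N(a,b)=-(a|b)$. We use this $N$ in
the next two theorems.

\begin{Thm}[Roitman {\cite[\S6]{roi2}}]\label{thm:embed}
If $\B\subset\Lambda$ is linearly independent, then the subalgebra
$\W\subset V_\Lambda$ generated by the $v_a$, $a\in\B$, is the free vertex
algebra $\F_N(\B)$.
\end{Thm}

\begin{Thm}[Roitman {\cite[\S10]{roi2}}]\label{thm:present}
Let $\Pi$ be a basis of $\Lambda$, let $\B=\Pi\cup-\Pi$, and denote the
generators of $\F_N(\B)$ by $u_a$. Then $u_a\mapsto v_a$ identifies
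$V_\Lambda$ with the quotient of $\F_N(\B)$ by the relations
\[
u_a\big((a|a)-1\big)u_{-a}=\e(a,a)\,\vac,\qquad a\in\Pi.
\]
\end{Thm}

In \cite{roi2} the signs are normalized so that $\e(a,a)=1$ for $a\in\Pi$.

\section{Proof of Theorem \ref{thm:basis}, part I}\label{sec:span}

Let $\A$ be any $N$-algebra. Fix signs $\e(a,b)$, $a,b\in\B$, that satisfy
\eqref{eps} with $(a|b)=-N(a,b)$. When $\B$ is given as a subset of a
lattice, we take those of \S\ref{sec:lattice}. Then \eqref{local} takes the
symmetric form
\begin{equation}\label{sym}
\e(a,b)(z-w)^{N(a,b)}\,a(z)b(w)=\e(b,a)(w-z)^{N(a,b)}\,b(w)a(z).
\end{equation}
For a sequence $a_1,\dots,a_k$ in $\B$ write $N_{ij}=N(a_i,a_j)$ and
$K_{ij}=\e(a_i,a_j)(z_i-z_j)^{N_{ij}}$.

\begin{Lem}\label{lem:theta}
There is a linear map $\theta=\theta_\A:S\to\A$ such that, for all $k\ge0$
and $a_1,\dots,a_k\in\B$,
\begin{equation}\label{theta}
\theta\big(x_{a_1}(z_1)\cdots x_{a_k}(z_k)\big)=
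\prod_{i<j}K_{ij}\cdot a_1(z_1)\cdots a_k(z_k)\vac.
\end{equation}
\end{Lem}

\begin{proof}
Let $P$ be the right-hand side, and interchange the adjacent pairs
$(a_r,z_r)$ and $(a_{r+1},z_{r+1})$. The series
$K_{r,r+1}\,a_1(z_1)\cdots a_k(z_k)\vac$ does not change, by \eqref{sym}.
The other factors $K_{ij}$ are permuted among themselves, and each keeps its
expansion because its two variables stay in the same order. Hence $P$ is
invariant under all permutations of the pairs $(a_i,z_i)$.

Neither $a_k(z_k)\vac$ nor any $K_{ij}$ contains negative powers of $z_k$.
So $P$ contains none, and by symmetry it contains no negative powers of any
variable. Also by symmetry, the coefficient of $z_1^{n_1}\cdots z_k^{n_k}$
in $P$ depends only on the commutative monomial $x_{\ba,\bn}$. Define
$\theta(x_{\ba,\bn})$ to be this coefficient.
\end{proof}

For any $\ba\in\B^k$ and $\bn\in\Z^k$, let $f_{\ba,\bn}\in S$ be the
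coefficient of $z_1^{n_1}\cdots z_k^{n_k}$ in
\[
\prod_{i<j}(1-z_j/z_i)^{-N_{ij}}\cdot x_{a_1}(z_1)\cdots x_{a_k}(z_k)
\ \in\ S((z_1))\cdots((z_k)).
\]
Multiply \eqref{theta} by $\prod_{i<j}(1-z_j/z_i)^{-N_{ij}}$. The right-hand
side becomes
$\pm\prod_{i<j}z_i^{N_{ij}}\cdot a_1(z_1)\cdots a_k(z_k)\vac$. Comparing
coefficients and using \eqref{shift}, we get
\begin{equation}\label{key}
M_{\ba,\bn}=\pm\,\theta(f_{\ba,\bn}).
\end{equation}

\begin{Lem}\label{lem:tri}
The polynomials $f_{\ba,\bn}$ with $(\ba,\bn)$ sorted form a basis of $S$.
\end{Lem}

\begin{proof}
Let $e_1,\dots,e_k$ be the standard basis of $\Z^k$, and let $\|\cdot\|$ be
the Euclidean norm. Expanding the binomials, we see that $f_{\ba,\bn}$ is
$x_{\ba,\bn}$ plus a finite linear combination of monomials
$x_{\ba,\bn+\beta}$, where
\[
\beta=\sum_{i<j}s_{ij}(e_i-e_j),\qquad s_{ij}\ge0\ \text{ not all zero}.
\]
Here $\beta\ne0$, since $\sum_r r\beta_r=\sum_{i<j}s_{ij}(i-j)<0$. If
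$(\ba,\bn)$ is sorted, then
\[
\|\bn+\beta\|^2=\|\bn\|^2+2\sum_{i<j}s_{ij}(n_i-n_j)+\|\beta\|^2>\|\bn\|^2.
\]
The multiset of letters $a_i$, the sum $\sum n_i$ and the norm $\|\bn\|$ do
not depend on the order of the factors of a monomial. Fix the first two.
This leaves finitely many monomials, which we list by increasing norm. The
matrix expressing the corresponding polynomials $f_{\ba,\bn}$ through them
is triangular with ones on the diagonal, hence invertible.
\end{proof}

The monomials \eqref{monom} span $\A$, so \eqref{key} shows that $\theta$ is
surjective. By Lemma \ref{lem:tri} and \eqref{key}, it takes a basis of $S$
to the family $\T$, up to signs. Thus \emph{$\T$ spans every $N$-algebra
$\A$, and is a basis of $\A$ if and only if $\theta_\A$ is injective.}

\begin{Rem}
For one generator with $N=-1$, the polynomial $f_{\ba,\bn}$ is the
Jacobi--Trudi determinant $\det(x_{a,\,n_i-i+j})$. In that case Lemma
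\ref{lem:tri} is the classical triangularity between Schur functions and
products of complete symmetric functions.
\end{Rem}

\section{Proof of Theorem \ref{thm:basis}, part II, and proof of Theorem
\ref{thm:embed}}\label{sec:ind}

Let $\B\subset\Lambda$ and $\W$ be as in Theorem \ref{thm:embed}. Every pair
$(\B,N)$ occurs in this way: take $\Lambda=\Z[\B]$ with $(a|b)=-N(a,b)$. So
it remains to show that $\theta_\W$ is injective and that $\W$ is free.

\paragraph{Step 1.}
When \eqref{product} is substituted into \eqref{theta}, the scalar factors
cancel. Hence $\theta_\W$, as a map to $V_\Lambda$, is the homomorphism of
commutative algebras given by
\begin{equation}\label{subst}
x_a(z)\mapsto X_a(z).
\end{equation}
That is, $x_{a,n}\mapsto v_ah_{a,n}$, where $h_{a,0}=1$ and, for $n>0$,
\begin{equation}\label{h}
h_{a,n}=\tfrac1n\,a(-n)+\big(\text{a polynomial in }a(-1),\dots,a(-n+1)\big).
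\end{equation}
Since $\B$ is linearly independent, the elements $v_a$ and $a(-n)$, for
$a\in\B$ and $n>0$, are algebraically independent. By \eqref{h}, so are the
$v_a$ and $h_{a,n}$, and therefore so are the $v_a$ and $v_ah_{a,n}$. Thus
$\theta_\W$ is injective, and $\T$ is a basis of $\W$.

\paragraph{Step 2.}
Let $\A$ be any $N$-algebra. In the direct product $\W\times\A$, the pairs
$(v_a,a)$ generate an $N$-algebra $\mathfrak C$. The monomials $\T$ span
$\mathfrak C$ by \S\ref{sec:span}, and their projections to $\W$ form a
basis by Step~1. So the projection $\mathfrak C\to\W$ is an isomorphism.
Its inverse, followed by the projection to $\A$, is a morphism $\W\to\A$.
Hence $\W$ is free, and Theorems \ref{thm:basis} and \ref{thm:embed} are
proved. \qed

\section{Proof of Theorem \ref{thm:present}}\label{sec:present}

Let $\A$ be the quotient in the theorem and let $\theta=\theta_\A$. By
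\eqref{vavb} there is a homomorphism $\pi:\A\to V_\Lambda$ with
$\pi(u_a)=v_a$. By \eqref{product}, the map $\pi\theta:S\to V_\Lambda$ is
again the algebra homomorphism \eqref{subst}.

Let $J\subset S$ be the ideal generated by the coefficients of the series
$x_a(z)x_{-a}(z)-1$, $a\in\Pi$. These relations say that $x_{a,0}$ is
invertible and that $x_{-a}(z)$ is the inverse of $x_a(z)$, so
\[
S/J=\Bbbk[\,x_{a,0}^{\pm1},\ x_{a,n}\mid a\in\Pi,\ n>0\,].
\]
We have $X_a(z)X_{-a}(z)=1$ and
$V_\Lambda=\Bbbk[\,v_a^{\pm1},\ a(-n)\mid a\in\Pi,\ n>0\,]$. By \eqref{h},
$\pi\theta$ induces an isomorphism $S/J\to V_\Lambda$. As $\theta$ is
surjective, $\pi$ will be bijective once we show that $\theta(J)=0$.

Fix $a\in\Pi$ and consider the power series
\[
G(z,w)=\theta\big(x_a(z)x_{-a}(w)\big)
=\e(a,a)\,(z-w)^{(a|a)}\,u_a(z)u_{-a}(w)\vac.
\]
Its constant term is $\e(a,a)\,u_a\big((a|a)-1\big)u_{-a}=\vac$. Translation
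covariance gives $DG=(\partial_z+\partial_w)G$. Hence $g(z)=G(z,z)$ solves
$g'=Dg$ with $g(0)=\vac$, and so $G(z,z)=\vac$.

For any $a_1,\dots,a_k\in\B$, formula \eqref{theta} and the equality
$\e(a_i,a)\e(a_i,-a)=1$ give
\begin{multline*}
\theta\big(x_{a_1}(z_1)\cdots x_{a_k}(z_k)\,x_a(z)x_{-a}(w)\big)\\
=\prod_i(z_i-z)^{-(a_i|a)}(z_i-w)^{(a_i|a)}\cdot\prod_{i<j}K_{ij}\cdot
u_{a_1}(z_1)\cdots u_{a_k}(z_k)\,G(z,w).
\end{multline*}
All the factors are power series in $z$ and $w$, so we may put $w=z$. The
first product becomes $1$ and $G$ becomes $\vac$, which leaves
$\theta\big(x_{a_1}(z_1)\cdots x_{a_k}(z_k)\big)$. Thus $\theta$ kills the
product of any monomial with any coefficient of $x_a(z)x_{-a}(z)-1$. These
products span $J$. \qed

\end{document}
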